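\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\scal}{scal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Ricci flows of cohomogeneity one]{Ricci flows of cohomogeneity one with unbounded initial curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53E20, 53C30}

\begin{document}

\begin{abstract}
We prove that every complete metric of cohomogeneity one whose principal orbits are covered by Euclidean space evolves by a unique complete invariant Ricci flow. For arbitrary orbits and scalar curvature bounded below, we give a necessary and sufficient condition for the existence of a complete Ricci flow with curvature $O(1/t)$.
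\end{abstract}

\maketitle

\section{Introduction}

Given a complete Riemannian manifold $(M^n,g_0)$, the initial value problem for R. Hamilton's Ricci flow asks for metrics $g(t)$, smooth on $M\times[0,T]$ for some $T>0$, such that
\begin{equation}\label{RF}
\partial_t g(t)=-2\Ric_{g(t)},\qquad g(0)=g_0.
\end{equation}
A solution is \emph{complete} if every $g(t)$ is. It is an open problem to decide which metrics $g_0$ admit a complete solution, and whether this solution is unique (see \cite{TopICM}).

For $g_0$ of bounded curvature, W.-X. Shi \cite{Shi} constructed a complete solution of bounded curvature, and B.-L. Chen and X.-P. Zhu \cite{CZ} proved that there is only one such solution. On surfaces no hypothesis is needed, by the work of G. Giesen and P. Topping \cite{GT,Top15}. In higher dimensions, thinner and thinner necks near infinity stand in the way of existence, and the known theorems impose some control on $g_0$. For instance, M. Simon \cite{Sim} treats metrics which are $C^0$-close to one of bounded curvature, E. Cabezas-Rivas and B. Wilking \cite{CW} treat nonnegative complex sectional curvature, and Simon and Topping \cite{ST} treat noncollapsed three-manifolds with a lower Ricci bound. M.-C. Lee \cite{Lee} proved uniqueness among complete solutions with $|\Rm|\le a/t$. The results closest to ours are those of J. Lott and N. Sesum \cite{LS}, who obtained curvature decay $O(1/t)$ on closed three-dimensional torus bundles with a local torus symmetry, and of M. Hsiao \cite{Hs}, who constructed solutions starting at rotationally symmetric metrics that are noncollapsed at infinity.

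In this article we study the problem in cohomogeneity one. Throughout, a connected Lie group $G$ acts properly on a connected manifold $M^n$, $n\ge2$, with principal orbit $P$ of dimension $n-1$. We assume that $M/G$ is noncompact, since otherwise all invariant metrics have bounded curvature. Thus either $M/G=\RR$, or $M/G=[0,\infty)$ and there is exactly one nonprincipal orbit $Q$. We write $\rho$ for the distance to $Q$, with $Q=\emptyset$ and $\rho\equiv\infty$ in the first case. The group need not be compact or unimodular.

Our first result has no curvature or volume hypothesis. It applies in particular to every solvable group $G$.

\begin{theorem}\label{main1}
Assume that the universal cover of $P$ is diffeomorphic to $\RR^{n-1}$, and let $g_0$ be any complete invariant metric on $M$.
\begin{itemize}
\item[(i)] There is a complete invariant solution to \eqref{RF} with $|\Rm|\le C(n)/t$. If $Q=\emptyset$, it is defined and satisfies this bound for all $t>0$.
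\item[(ii)] Any two complete invariant solutions to \eqref{RF} agree as long as both are defined.
\end{itemize}
\end{theorem}

Part (i) fails for every other $P$ (Corollary \ref{sharp}). When the scalar curvature is bounded below, we can identify the obstruction exactly. For a principal orbit with induced metric $k$, put
\[
\sigma=\sup\{\scal(h): h \text{ is an invariant metric on the orbit, } \tfrac14k\le h\le 4k\}.
\]
We call a solution \emph{regular} if it is complete and has bounded curvature on $M\times[\varepsilon,T]$ for each $\varepsilon>0$. No rate is required as $\varepsilon\to0$.

\begin{theorem}\label{main2}
Let $P$ be arbitrary and let $g_0$ be a complete invariant metric. Any two regular invariant solutions to \eqref{RF} agree as long as both are defined. If the scalar curvature of $g_0$ is bounded below, then the following are equivalent:
\begin{itemize}
\item[(i)] There is a complete solution to \eqref{RF}, not assumed to be invariant, with $|\Rm|\le a/t$ for some $a$.
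\item[(ii)] There is a regular invariant solution to \eqref{RF}.
\item[(iii)] There are $c>1$ and an invariant metric $\bar g$ of bounded curvature such that $c^{-1}\bar g\le g_0\le c\,\bar g$.
\item[(iv)] The function $\sigma$ of $g_0$ is bounded above on $\{\rho\ge1\}$.
\end{itemize}
\end{theorem}

Both theorems rest on an a priori estimate, Theorem \ref{apriori}. We show that large curvature forces the scalar curvature to concentrate on a short segment normal to the orbits, and we exclude this in two ways. If the orbits have scalar curvature bounded above, it contradicts a Riccati equation. In general, we measure distances from an orbit moving by mean curvature, and the scalar curvature can then be compared with solutions of $u_t=u_{ss}+u^2$ on the line. The exponent $2$ lies below the critical exponent of H. Fujita \cite{Fuj}, so concentration leads to rapid blow-up.

For compact $G$ we also prove existence, with no curvature hypothesis, whenever the orbits do not shrink in any direction at infinity (Proposition \ref{exist}).

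\section{Preliminaries}

We denote the scalar curvature of $M$ by $R$. Unless otherwise indicated, $C$ and $c$ are positive constants depending only on $n$.

\subsection{Metrics of cohomogeneity one}
A complete invariant metric has the form $ds^2+g_s$ on $M\setminus Q$, where $g_s$ is a curve of invariant metrics on $P$. Let $\nu=\partial_s$, let $L=\nabla\nu$ be the shape operator of the orbits, $H=\tr L$ their mean curvature and $S$ their intrinsic scalar curvature. If $J$ is the Jacobi operator of $\nu$, the Riccati and Gauss equations give
\begin{gather}
L'+L^2+J=0,\qquad H'+|L|^2=-\Ric(\nu,\nu),\label{riccati}\\
R=S-2H'-H^2-|L|^2.\label{gauss}
\end{gather}
Invariant functions satisfy $\Delta u=u''+Hu'$. We write $N(x,b)$ for the set of points at distance at most $b$ from the orbit of $x$. If this tube misses $Q$, we identify it with $[-b,b]\times P$.

Part (ii) of the next lemma is the computation underlying the width inequalities of M. Gromov and H. B. Lawson \cite{GL}.

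\begin{lemma}\label{ode}
Suppose that $N(x,2b)$ misses $Q$. With all hypotheses imposed on this tube, we have:
\begin{itemize}
\item[(i)] If $|\Rm|\le b^{-2}$, then $|L|(x)\le C/b$.
\item[(ii)] If $R\ge-b^{-2}$ and $S\le b^{-2}$, then $|H|(x)\le C/b$ and
\[
\int_{-b}^b\big(|R|+|S|+|L|^2\big)\,ds\le 20/b.
\]
\item[(iii)] If $|\Ric|\le b^{-2}$, then $\int_{-b}^b|L|^2ds\le C/b$.
\end{itemize}
\end{lemma}

\begin{proof}
Rescale so that $b=1$. The pointwise bounds follow by Riccati comparison, forwards and backwards in $s$, from the first equation in \eqref{riccati} and from $2H'+H^2\le2$, respectively.

Let $\phi$ be the piecewise linear function which equals $1$ on $[-1,1]$ and vanishes at $\pm2$. In (ii), put $w=(R+1)+(1-S)+|L|^2\ge0$. Then $w=2-2H'-H^2$, so
\[
\int w\phi^2=\int\big(2\phi^2+4H\phi\phi'-H^2\phi^2\big)\le\int\big(2\phi^2+4\phi'^2\big)\le16.
\]
Since $|R|+|S|+|L|^2\le w+2$, the claim follows. In (iii), equation \eqref{riccati} gives $\int|L|^2\phi^2\le4+2\int H\phi\phi'$, and the last term is absorbed by using $H^2\le(n-1)|L|^2$.
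\end{proof}

We will use two facts about the orbits.
\begin{itemize}
\item[(H1)] $P$ admits an invariant metric of positive scalar curvature if and only if its universal cover is not diffeomorphic to $\RR^{n-1}$ (L. B\'erard-Bergery \cite{BB}).
\item[(H2)] Every homogeneous Riemannian $m$-manifold satisfies $|\Rm|\le C(m)|\Ric|$ (the gap theorem of C. B\"ohm, R. Lafuente and M. Simon \cite{BLS}).
\end{itemize}

\subsection{Complete Ricci flows}
Besides Shi's derivative estimates and the equation
\begin{equation}\label{evolR}
(\partial_t-\Delta)R=2|\Ric|^2\ge\tfrac2nR^2,
\end{equation}
we need the following results on complete solutions defined on $[0,T]$. None of them assumes any symmetry.
\begin{itemize}
\item[(F1)] One has $R\ge-n/(2t)$. If $R\ge-\Lambda$ at $t=0$, where $\Lambda\ge0$, then this holds for all $t$ (see \cite{Chen}).
\item[(F2)] If $|\Rm|\le a/t$, there is $\beta=\beta(n,a)\ge1$ such that $d_t\ge d_0-\beta\sqrt t$. If in addition $|\Rm|\le r^{-2}$ on the ball $B(x,r)$ at time $0$, then $|\Rm|(x,t)\le\beta r^{-2}$ for all $t$ (see \cite[Section 3]{Chen} and \cite{ST}).
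\item[(F3)] Two complete solutions with the same initial metric, both satisfying $|\Rm|\le a/t$ for some $a$, coincide (see \cite{Lee}).
\end{itemize}

Now let $g(t)$ be complete and invariant, and write $N_t(x,b)$ for its tubes. The length element of $M/G$ evolves by
\begin{equation}\label{length}
\partial_t\,ds=-\Ric(\nu,\nu)\,ds=\big(H'+|L|^2\big)\,ds.
\end{equation}
Let $D(\cdot,t)$ be the distance to a fixed orbit. Then
\begin{equation}\label{proper}
\{D\le d\}\ \text{ is compact in } (M/G)\times[0,T]\ \text{ for every } d>0.
\end{equation}
Indeed, at a given time each end contains an orbit on which $D>d$. This inequality persists at nearby times, on that orbit and on all orbits beyond it.

The orbit $Q$ is handled by the following notion. We say that the solution is \emph{$(r,\Lambda)$-controlled} if $\Lambda\ge r^{-2}$ and, at all times, $|\Rm|\le\Lambda$ on $\{\rho<3r\}$. By \eqref{proper}, for each finite $r$ this holds once $\Lambda$ is large enough. If $Q=\emptyset$ we always take $r=\infty$, and then the condition holds for every $\Lambda\ge0$.

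\section{The curvature along an invariant solution}

All solutions in this section are complete and invariant. We begin with a weak form of an estimate of B. Wang \cite{Wang}.

\begin{lemma}\label{interp}
If $|\Rm|\le a$ and $|R|\le\varepsilon$ on $N_0(x,1)\times[-1,0]$, then $|\Ric|(x,0)\le C(n,a)\,\varepsilon^{1/6}$.
\end{lemma}

\begin{proof}
We may assume that $\varepsilon\le1$. By Shi's estimates, $\nabla^3R$ and $\partial_t^2R$ are bounded on $N_0(x,\frac12)\times[-\frac12,0]$. For $0<h\le\frac12$, Taylor's formula along geodesics and in time gives, at $(x,0)$,
\[
|\nabla^2R|+|\partial_tR|\le C(n,a)\,(\varepsilon h^{-2}+h).
\]
Take $h=\frac12\varepsilon^{1/3}$ and use \eqref{evolR}.
\end{proof}

\begin{proposition}\label{detect}
There exist $A,\delta>0$, depending only on $n$, with the following property. Suppose that $N_0(x,A)$ misses $Q$, that $|\Rm|\le4$ on $N_0(x,A)\times[-2,0]$, and that $|\Rm|(x,0)=1$. Then there are $y\in M$ and $t\in[-1,0]$ such that $|R|(\cdot,t)\ge\delta$ on $N_t(y,\delta)$.
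\end{proposition}

\begin{proof}
Let $b\ge2$ and $A=2b+2$, and suppose that $|R|\le\varepsilon$ on $N_0(x,A-1)\times[-1,0]$. If $\varepsilon=\varepsilon(n,b)$ is small, Lemma \ref{interp} gives $|\Ric|\le b^{-2}$ on $N_0(x,2b)$ at time $0$. By Lemma \ref{ode}(iii),
\[
\int_{-1}^1|L|^2ds\le C/b.
\]
On $[-1,1]$, the tensors $L$, $L'$ and $L''$ are bounded by $C$, by Lemma \ref{ode}(i), equation \eqref{riccati} and Shi's estimates. Hence $L$ and $L'$ are $o(1)$ at $x$, where $o(1)$ denotes a quantity bounded by a function of $n$ and $b$ that tends to zero as $b\to\infty$.

We now estimate all components of $\Rm$ at $(x,0)$. First, $J=-L'-L^2=o(1)$. Next, by the Gauss equation, the orbit $\Sigma$ of $x$ has Ricci tensor
\[
\Ric|_\Sigma-J+HL-L^2=o(1).
\]
Its curvature tensor is then $o(1)$ by (H2), and so are the tangential components of $\Rm$. Finally, Simons' identity has the form
\[
\Delta_\Sigma L=\nabla_\Sigma^2H+L*L*L+\Rm*L+\nabla\Rm.
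\]
Since $H$ and $|L|$ are constant on $\Sigma$, we get $|\nabla_\Sigma L|^2=-\langle\Delta_\Sigma L,L\rangle\le C|L|$. By the Codazzi equation, the remaining components of $\Rm$ are $o(1)$.

For a sufficiently large $b=b(n)$ this contradicts $|\Rm|(x,0)=1$. Thus $|R|(y,t)>\varepsilon$ at some point of $N_0(x,A-1)\times[-1,0]$. On $N_0(x,A-\frac12)\times[-1,0]$ the metrics are uniformly equivalent and $|\nabla R|\le C$, and the proposition follows.
\end{proof}

The next result shows that a solution which survives for a definite time cannot concentrate scalar curvature. It is the analogue of the necessary condition of P. Baras and M. Pierre \cite{BP} for the semilinear heat equation. The constant does not depend on the curvature bound.

\begin{proposition}\label{fujita}
There exists $C_1=C_1(n)\ge10$ with the following property. Let $g(t)$, $t\in[t_0,t_0+\ell^2]$, have bounded curvature, satisfy $R\ge-\ell^{-2}$, and be $(r,\ell^{-2})$-controlled with $r\ge C_1\ell$. If $\rho(y,t_0)\ge r$ and $0<b\le\ell$, then
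\[
b\min_{N_{t_0}(y,b)}R(\cdot,t_0)\le C_1/\ell.
\]
\end{proposition}

\begin{proof}
Normalize so that $t_0=0$ and $\ell=1$. Let $\gamma(t)$ be the orbit which starts at $G\cdot y$ and moves with velocity $-H\nu$. This is an ODE on $(M\setminus Q)/G$. If $Q\ne\emptyset$, then as long as $\rho(\gamma(t),t)>1$ we obtain from \eqref{length} and Lemma \ref{ode}(i) that
\[
\frac{d}{dt}\rho(\gamma(t),t)\ge-\int_0^1\Ric(\nu,\nu)\,d\rho-H|_{\rho=1}\ge-C.
\]
So for large $C_1$ the orbit stays in $\{\rho\ge6\}$. There $H$ is bounded, again by Lemma \ref{ode}(i), and the metrics $g(t)$ are uniformly equivalent. Hence $\gamma$ is defined on $[0,1]$.

Let $s(\cdot,t)$ be the signed distance from $\gamma(t)$. When we integrate \eqref{length}, the boundary term at $\gamma(t)$ is cancelled by the motion of $\gamma$, and the other one equals $H=\Delta s$. Therefore
\[
(\partial_t-\Delta)s=\int_0^s|L|^2.
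\]
It follows that if $V(s,t)$ is even in $s$ and nonincreasing in $|s|$, then
\begin{equation}\label{sub}
(\partial_t-\Delta)\big[V(s(\cdot,t),t)\big]\le V_t-V_{ss}.
\end{equation}
By \eqref{evolR}, the function $u=R+1\ge0$ satisfies
\[
(\partial_t-\Delta)u\ge\max\{0,(u^2-2)/n\}.
\]
All the comparisons below take place on compact subsets of $(M/G)\times[0,1]$.

Let $K$ be the minimum in the statement, which we may assume to be positive. Let $V$ be the bounded solution of the heat equation on $\RR$ with initial value $K\,1_{[-b,b]}$. It is even and nonincreasing in $|s|$. With $p=2Kb/\sqrt{2\pi}$, the formula for the heat kernel gives
\[
V(\pm5,t)\le pe^{-8}\quad(t\le\tfrac12),\qquad V(s,\tfrac12)\ge pe^{-9/2}\quad(|s|\le2).
\]
By \eqref{sub} and the maximum principle, $u\ge V-pe^{-8}$ for $|s|\le5$ and $t\le\frac12$. Hence $u\ge cKb$ for $|s|\le2$ and $t=\frac12$.

Now let $W=\alpha(t)\phi(s)$ for $|s|\le\pi/2$ and $\frac12\le t<1$, where $\phi=\cos^2s$ and $\alpha=4n(1-t)^{-2}$. Then $\phi''=2-4\phi$, $\alpha\ge16n$ and $\alpha'=\alpha^{3/2}/\sqrt n$. Thus
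\begin{align*}
W_t-W_{ss}-\frac{W^2-2}{n}&\le(\alpha'+4\alpha)\phi-\alpha-\frac{\alpha^2\phi^2}{n}\\
&\le\Big(\alpha'+4\alpha-\frac{2\alpha^{3/2}}{\sqrt n}\Big)\phi\le0.
\end{align*}
If $cKb\ge16n$, then $u\ge W$ at $t=\frac12$ and at $s=\pm\pi/2$, so $u\ge W$ throughout by comparison. This is impossible, because $u$ is bounded and $\alpha(t)\to\infty$ as $t\to1$. Hence $Kb<16n/c$.
\end{proof}

We can now prove the a priori estimate.

\begin{theorem}\label{apriori}
There exists $C_0=C_0(n)$ such that every $(r,\Lambda)$-controlled solution on $[0,T]$ has the following properties.
\begin{itemize}
\item[(i)] If $S\le\Lambda$ on $\{\rho\ge r\}$ at all times, then $|\Rm|\le C_0\big(\frac1t+\Lambda\big)$.
\item[(ii)] If the solution is regular, then $|\Rm|\le C_0\big(\frac1t+\frac1{T-t}+\Lambda\big)$.
\end{itemize}
\end{theorem}

\begin{proof}
In each case let $w(t)$ be the expression in parentheses. Suppose that $K_0=|\Rm|(x_0,t_0)>C_0w(t_0)$, where $C_0\ge6$ is large.

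We first select a point as in \cite{Per}. Given $(x_j,t_j)$, put $K_j=|\Rm|(x_j,t_j)$. If possible, choose
\[
(x_{j+1},t_{j+1})\in N_{t_j}\big(x_j,AK_j^{-1/2}\big)\times[t_j-2K_j^{-1},t_j]\quad\text{with}\quad K_{j+1}>4K_j.
\]
All the times lie in $[t_0/2,t_0]$ and $w(t_{j+1})\le2w(t_j)$, so $K_j>C_0w(t_j)$ for every $j$.

We claim that the process stops. This is clear in case (ii). In case (i), let $D$ be the distance to $Q$, or to any fixed orbit if $Q=\emptyset$. By (F1) and Lemma \ref{ode}(ii), $H$ is bounded on $\{\rho\ge3r\}$ for $t\in[t_0/2,t_0]$. Use the first expression in \eqref{length} on $\{\rho<3r\}$ and the second one elsewhere. This gives a constant $B$ such that $\partial_tD\ge-B$ on $M\times[t_0/2,t_0]$. Hence
\[
D(x_{j+1},t_{j+1})\le D(x_j,t_j)+AK_j^{-1/2}+2BK_j^{-1}.
\]
So $D(x_j,t_j)$ is bounded, and by \eqref{proper} so is $K_j$. The claim follows.

Let $(x,t)$ be the last point and $K=|\Rm|(x,t)$. Since $K>C_0\Lambda$, we have $\rho(x,t)\ge3r$, and $N_t(x,AK^{-1/2})$ misses $Q$. After rescaling, Proposition \ref{detect} gives $y$ and $t'\in[t-K^{-1},t]$ such that $|R|(\cdot,t')\ge\delta K$ on $N_{t'}(y,b)$, where $b=\delta K^{-1/2}$. By (F1), $R\ge-n/t$ from time $t'$ on. For large $C_0$ it follows that $R(\cdot,t')\ge\delta K$ on this tube, and also that $\rho(y,t')\ge3r$.

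Put $\ell=\min\{n^{-1/2},C_1^{-1}\}\,w(t)^{-1/2}$. Then $\ell^{-2}\ge\max\{\Lambda,n/t\}$ and $C_1\ell\le r$, and $b\le\ell$ for large $C_0$. In case (ii) we also have $t'+\ell^2\le T$. Apply Lemma \ref{ode}(ii) on $N_{t'}(y,2\ell)$ in case (i), and Proposition \ref{fujita} in case (ii). In both cases
\[
\delta^2\sqrt K=b\,\delta K\le C_1/\ell.
\]
Thus $K\le Cw(t)$ with $C$ independent of $C_0$, which is a contradiction if $C_0$ is large.
\end{proof}

Under a lower bound for $R$, the Ricci curvature turns out to be integrable in time. For homogeneous solutions, the use of \eqref{evolR} to bound $\int|\Ric|\,dt$ appears in \cite{Laf}.

\begin{lemma}\label{bilip}
Let $\Lambda>0$, and let $g(t)$, $0\le t\le T\le1/\Lambda$, be $(r,\Lambda)$-controlled, with $R\ge-\Lambda$ and $|\Rm|\le a/t$. Assume that
\begin{equation}\label{mass}
b\min_{N_t(y,b)}R(\cdot,t)\le C_1\sqrt\Lambda
\end{equation}
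whenever $t>0$, $\rho(y,t)\ge3r$ and $0<b\le\Lambda^{-1/2}$. Then
\[
e^{-\omega(t)}g(0)\le g(t)\le e^{\omega(t)}g(0),\qquad\omega(t)=C(n,a)(\Lambda t)^{1/24}.
\]
\end{lemma}

\begin{proof}
Here the constants may depend on $a$. Suppose that $\rho(y,t)\ge3r$ and $q=tR(y,t)>0$. We have $q\le C$, and $|\nabla R|\le Ct^{-3/2}$ by Shi's estimates. So $R\ge q/(2t)$ on $N_t(y,b)$ with $b=cq\sqrt t\le\sqrt t$, and \eqref{mass} gives $q^2\le C\sqrt{\Lambda t}$. At all other points $|R|\le C\Lambda$. Therefore $t|R|\le C(\Lambda t)^{1/4}$ everywhere. Lemma \ref{interp}, rescaled to the interval $[t/2,t]$, now yields $t|\Ric|\le C(\Lambda t)^{1/24}$, and we integrate \eqref{RF}.
\end{proof}

\section{Existence and the scalar curvature of the orbits}

In this section we prove the two main theorems. Their existence statements are contained in the following proposition.

If $G$ is compact, we fix a bi-invariant metric on it. This determines a normal homogeneous metric $q$ on each principal orbit. We let $\mu$ be the least number such that $q\le\mu k$, where $k$ is the metric induced from $M$.

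\begin{proposition}\label{exist}
Let $g_0$ be a complete invariant metric, and assume one of the following:
\begin{itemize}
\item[(a)] The universal cover of $P$ is diffeomorphic to $\RR^{n-1}$.
\item[(b)] $G$ is compact and $\mu$ is bounded on $\{\rho\ge1\}$.
\item[(c)] $R$ is bounded below and $\sigma$ is bounded above on $\{\rho\ge1\}$.
\end{itemize}
Then \eqref{RF} has a complete invariant solution with $|\Rm|\le4C_0/t$. In case \textup{(a)} with $Q=\emptyset$, the solution exists and satisfies this bound for all $t>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: approximation.} Write each end as $ds^2+g_s$ with $s\to+\infty$. Choose $s_i\to\infty$ and $\eta_i>0$. Let $\chi$ be a smooth function with $0\le\chi'\le1$, which equals $s$ for $s\le s_i$ and is constant for $s\ge s_i+\eta_i$. We replace the metric on the end by
\[
g_i=ds^2+e^{2f(s)}g_{\chi(s)}.
\]
In cases (a) and (b) we take $f=0$.

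In case (c) we choose $f$ so as to keep a lower bound for $R$. By Lemma \ref{ode}(ii), we can pick $s_i$ and $\eta_i$ such that $|L|+|S|\le B$ on $[s_i,s_i+\eta_i]$, with $B$ independent of $i$. By \eqref{gauss} we may also assume that $H'\le B$ there. Fix $\kappa>0$, and decrease $\eta_i$ so that $\eta_i\le\kappa$. Let $\zeta$ be a smooth function with values in $[0,1]$ and $|\zeta'|\le2/\kappa$, which equals $1$ for $s\le s_i$ and $0$ for $s\ge s_i+\kappa$. Define $f$ by
\[
(n-1)f'=(\zeta-\chi')\,H\circ\chi,\qquad f(s_i)=0.
\]
For small $\kappa=\kappa(n,B)$ we have $e^{2|f|}\le2$. The new orbits have uniformly bounded shape operator and scalar curvature. Their mean curvature is $\zeta\cdot H\circ\chi$, whose derivative is uniformly bounded above. By \eqref{gauss}, the scalar curvature of $g_i$ is bounded below independently of $i$.

In all cases $g_i$ is complete, invariant, and a product for $s$ large, so it has bounded curvature. It agrees with $g_0$ on any given tube once $i$ is large. Let $g_i(t)$ be Shi's solution, which is invariant by \cite{CZ} and extends as long as its curvature stays bounded.

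\emph{Step 2: a uniform time of existence.} Put $a=4C_0$ and let $\beta$ be as in (F2). If $Q\neq\emptyset$, choose $r\le1$ such that $g_0$ satisfies $|\Rm|\le r^{-2}$ on $\{\rho\le5r\}$. We will choose first $\Lambda>\beta r^{-2}$ and then $T\le\min\{1/\Lambda,(r/\beta)^2\}$, both independently of $i$. Suppose that $g_i(t)$ exists on $[0,\tau]$, $\tau\le T$, and satisfies there
\begin{equation}\label{boot}
|\Rm|\le a/t\qquad\text{and, in case (c),}\qquad\tfrac12g_i\le g_i(t)\le2g_i.
\end{equation}
This is true for small $\tau$. By (F2), the set $\{\rho(\cdot,t)<3r\}$ lies in $\{\rho(\cdot,0)\le4r\}$, where $|\Rm|\le\Lambda$. So the solution is $(r,\Lambda)$-controlled. We claim that $\Lambda$ and $T$ can be chosen so that
\begin{equation}\label{Sbound}
S\le\Lambda\quad\text{on }\{\rho(\cdot,t)\ge r\},\qquad 0\le t\le\tau.
\end{equation}
If $\Lambda T$ is small, the curvature bound near $Q$ shows that this set lies in $\Omega=\{\rho(\cdot,0)\ge r/2\}$.

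In case (a), \eqref{Sbound} follows from (H1). In case (c), the metric induced by $g_i(t)$ on an orbit in $\Omega$ is within a factor $4$ of the metric induced by $g_0$ on some orbit in $\Omega$. So it suffices to take $\Lambda\ge\sup_\Omega\sigma$, which is finite. In this case we also take $\Lambda$ so large that $R\ge-\Lambda$ for all $g_i$.

In case (b), let $X_j$ be a $q$-orthonormal eigenbasis of an orbit metric $k$, with eigenvalues $x_j$. Let $c_{jlm}$ be the structure constants and $\mathcal B$ the Killing form of $G$. The standard formula \cite[Chapter 7]{Bes} reads
\[
\Ric_k(X_j,X_j)=-\frac12\mathcal B(X_j,X_j)+\frac14\sum_{l,m}c_{jlm}^2\frac{x_j^2-x_l^2-x_m^2}{x_lx_m}.
\]
It gives a constant $C_G$ such that $S\le C_G\mu$, and such that $\Ric_k(X_j,X_j)\le C_G$ when $x_j$ is the least eigenvalue $1/\mu$. At a given point and time, identify the nearby orbits by the normal geodesics of that time. Let $\xi$ be a $q$-unit covector for which $v=k^{-1}(\xi,\xi)$ equals $\mu$ there, and let $X=k^{-1}\xi$. Keeping $\xi$ fixed, we have $v\le\mu$ nearby, and
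\[
v'=-2\langle LX,X\rangle,\qquad v''=-2\langle L'X,X\rangle+4|LX|^2,\qquad\partial_tv=2\Ric(X,X).
\]
The tangential part of $\Ric$ is $\Ric_k-L'-HL$. Hence, at the given point,
\[
(\partial_t-\Delta)v=2\Ric_k(X,X)-4|LX|^2\le2C_G\mu^2.
\]
So $(\partial_t-\Delta)\mu\le2C_G\mu^2$ in the barrier sense. Initially $\mu\le\mu_0$ on $\Omega$, with $\mu_0$ independent of $i$, and $\mu\le2\mu_0$ on $\partial\Omega\times[0,\tau]$ if $\Lambda T$ is small. Since $g_i(t)$ has bounded curvature, $\mu$ is bounded on $\Omega\times[0,\tau]$ and the maximum principle applies. It gives $\mu\le4\mu_0$ if $T\le(8C_G\mu_0)^{-1}$. Thus \eqref{Sbound} holds if $\Lambda\ge4C_G\mu_0$, and the claim is proved.

Theorem \ref{apriori}(i) now gives $|\Rm|\le2C_0/t$ on $(0,\tau]$. In case (c), inequality \eqref{mass} holds by \eqref{Sbound}, (F1) and Lemma \ref{ode}(ii). So Lemma \ref{bilip} gives $\frac23g_i\le g_i(t)\le\frac32g_i$ if $\Lambda T$ is small. Both bounds in \eqref{boot} are thus strictly improved, and so they persist slightly beyond $\tau$. It follows that $g_i(t)$ exists and satisfies \eqref{boot} on $[0,T]$.

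In case (a) with $Q=\emptyset$, Theorem \ref{apriori}(i) applies directly with $\Lambda=0$. Then $g_i(t)$ exists for all time, with $|\Rm|\le C_0/t$.

\emph{Step 3: the limit.} By (F2), the curvature of $g_i(t)$ is uniformly bounded on each compact subset of $M$, up to $t=0$. The initial metrics equal $g_0$ there for large $i$, so the same holds for all derivatives of the curvature, by the form of Shi's estimates in \cite[Chapter 3]{MT}. A subsequence therefore converges smoothly on compact subsets of space-time to an invariant solution $g(t)$ of \eqref{RF} with $|\Rm|\le a/t$. By (F2) again, every curve from the center to the boundary of a $g_0$-ball of radius $d$ has $g(t)$-length at least $d-\beta\sqrt t$. Hence $g(t)$ is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Part (i) is case (a) of Proposition \ref{exist}. For part (ii), any complete invariant solution on $[0,T]$ is $(r,\Lambda)$-controlled for some $r$ and $\Lambda$, and has $S\le0$ by (H1). By Theorem \ref{apriori}(i) it satisfies $|\Rm|\le C_0(1+\Lambda T)/t$, so (F3) applies.
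\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem \ref{apriori}(ii), a regular invariant solution on $[0,T]$ has $t|\Rm|$ bounded for $t\le T/2$, and hence for all $t\le T$. Uniqueness follows from (F3).

If $g(t)$ is as in (i), then so is its pull-back by any element of $G$. By (F3) it is invariant, so (i) implies (ii).

Let $g(t)$, $t\in[0,T]$, be as in (ii). Take $r=1$ if $Q\ne\emptyset$. By \eqref{proper} and (F1), we can choose $\Lambda\ge\max\{2/T,(C_1/r)^2\}$ such that the solution is $(r,\Lambda)$-controlled and $R\ge-\Lambda$. For $0<t\le1/\Lambda$, Theorem \ref{apriori}(ii) gives $|\Rm|\le3C_0/t$, and Proposition \ref{fujita}, applied on $[t,t+1/\Lambda]$, gives \eqref{mass}. By Lemma \ref{bilip}, (iii) holds with $\bar g=g(1/\Lambda)$.

Assume (iii). We may suppose that $n\ge3$, since otherwise $\sigma=0$. The metric $\bar g$ is complete, and the orbits in $\{\rho\ge1\}$ lie at a definite $\bar g$-distance from $Q$. By Lemma \ref{ode}(i) and the Gauss equation, the metrics $\bar k$ that $\bar g$ induces on them have uniformly bounded curvature. Pulling back by their exponential maps, we obtain metrics on a cube of fixed size which are uniformly equivalent to the Euclidean metric. Each metric $h$ in the definition of $\sigma$ is uniformly equivalent to $\bar k$. So, for the pull-back of $h$, the distances between opposite faces have a uniform positive lower bound. Now Gromov's cube inequality, proved in all dimensions in \cite{WXY}, says that a metric on an $m$-dimensional cube with $\scal\ge\kappa>0$ has two opposite faces at distance at most $C(m)/\sqrt\kappa$. Since $\scal(h)$ is constant, it is uniformly bounded above, which is (iv).

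Finally, (iv) implies (i) by case (c) of Proposition \ref{exist}.
\end{proof}

As a first application, we see that the hypothesis of Theorem \ref{main1} cannot be weakened.

\begin{corollary}\label{sharp}
Every complete invariant metric on $M$ is the initial value of a regular invariant solution if and only if the universal cover of $P$ is diffeomorphic to $\RR^{n-1}$. The same holds for complete solutions with $|\Rm|=O(1/t)$.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{main1}. For the other, (H1) provides an invariant metric $h$ on $P$ with $\scal(h)>0$. Take $g_0=ds^2+e^{-2s}h$ far out on an end. There $R=e^{2s}\scal(h)-n(n-1)$ is bounded below, while $\sigma\ge S\to\infty$. Treat the other end, if any, in the same way, and apply Theorem \ref{main2}.
\end{proof}

For rotationally symmetric metrics the criterion is explicit. We obtain the following converse to the existence theorem in \cite{Hs}.

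\begin{corollary}
Let $g_0=ds^2+\psi(s)^2g_{S^{n-1}}$ be a smooth complete metric on $\RR^n$, $n\ge3$, with scalar curvature bounded below. Then \eqref{RF} has a complete solution with $|\Rm|=O(1/t)$ if and only if $\liminf_{s\to\infty}\psi(s)>0$.
\end{corollary}

\begin{proof}
All invariant metrics on the orbits are round, so $\sigma=4(n-1)(n-2)\psi^{-2}$.
\end{proof}

\begin{remark}
One cannot replace $\sigma$ by $S$ in Theorem \ref{main2}. Let $h$ be a scalar-flat Berger metric on $S^3$, and consider the end $ds^2+e^{-2s}h$. It has $S=0$ and constant scalar curvature. However, there are Berger metrics of positive scalar curvature arbitrarily close to $h$, so $\sigma\to\infty$ and no regular invariant solution exists.
\end{remark}

\begin{remark}
Our uniqueness statements concern invariant solutions. Moreover, when $P$ is not covered by Euclidean space, we do not know whether a complete invariant solution on $[0,T]$ must have bounded curvature on compact subintervals of $(0,T)$. If it must, the word ``regular'' can be replaced by ``complete'' in Theorem \ref{main2}.
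\end{remark}

\end{document}
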